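\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Multiplicity Correlations and Bounds on the\\
Background to Rapidity Gaps}
\vskip 0.15in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rapidity gaps between jets are measured as an excess over a multiplicity
distribution extrapolated to zero. Simulation has shown that the
extrapolation can miss the background by a factor of two or more. We prove
that cluster decays can make this factor arbitrarily large, and can imitate
a signal exactly. We then replace the extrapolation by upper and lower
bounds, computed without a fit from the joint multiplicities at the two
ends of the interval. The cluster decay law cancels at every order. If the
event activity has a log-concave density, and clusters cannot jump the
middle of the interval, the bounds of order $r$ fix the background within a
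factor $1+1/r$. This constant is sharp, and it improves for narrower
densities. We give extensions to strings, to several sources, and to a
signal that spills into nonzero multiplicities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Color-singlet exchange between two partons can leave the rapidity interval
between their jets empty \cite{bj}. Color exchange can do the same by a
fluctuation. The probability $P_0$ of the second kind of event is the
background to a gap measurement, and it has to be inferred from events that
are not empty.

Pumplin \cite{pumplin} studied this background with {\footnotesize HERWIG}.
He found that the multiplicity distribution $\{P_n\}$ is not a negative
binomial distribution (NBD), although a sum of two NBD terms describes it
for $n\ge1$. The true $P_0$ lay above the extrapolated fit: $0.0035$
against $0.0018$ for his main selection, and by up to a factor of about
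five for others. He concluded that a signal must be large compared with the
extrapolation before it can be trusted. That work neither bounds the
anomaly nor removes it.

Measurements since then have used NBD or double NBD fits, or a control
sample with both jets on the same side \cite{d0,cms}. These methods carry
no bound on their error. In one D{\O} sample, changing from two NBD terms
to one raised the excess from 225 to 339 events \cite{d0}. Gap rates from
fluctuations also depend strongly on the hadronization model \cite{kkmrz}.

Statisticians meet the same problem when they count unseen species. For
mixtures of Poisson distributions there is a convergent sequence of
{\it lower} bounds on $P_0$ \cite{chao,mao,daley}, and some lower bounds
survive clustering \cite{puig}. Establishing a signal requires an
{\it upper} bound, which cannot be had without a further hypothesis
\cite{mao}. Point estimates have been built on convexity of $P_n$
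\cite{durot}, and quadrature gives upper bounds when the mean multiplicity
has a known positive minimum \cite{radau}. For a log-concave mixing
density, a classical moment inequality gives $P_0\le P_1^2/P_2$
\cite{kpb}. This leaves a factor of two above the first lower bound
$P_1^2/2P_2$, and it does not allow for clusters.

In this paper we obtain upper bounds of every order, with clusters
included. Divide the interval into backward, central and forward strips.
Let $P_{ij}$ be the probability of $i$ particles in the backward strip,
{\it none} in the central strip, and $j$ in the forward strip, so that
$P_{00}=P_0$. With $M$ the matrix $(P_{ij})_{1\le i,j\le r}$, define
$L_0=0$ and
\begin{equation}
L_r=\sum_{i,j=1}^r P_{0j}\,(M^{-1})_{ji}\,P_{i0}\;.
\label{eq:L}
\end{equation}
The zero bin does not enter $L_r$. Our main result is
\begin{gather}
L_r\;\le\;P_0\;\le\;U_r\equiv L_r+\frac rk\,(L_r-L_{r-1})\;,
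\label{eq:main}\\
P_0\;\le\;\frac{L_r}{1-\epsilon_r}\;,\qquad
\epsilon_r\equiv\prod_{j=1}^r\frac{j}{j+k}\;.
\label{eq:prior}
\end{gather}
The number $k\ge1$ specifies a class of activity densities. The widest
class, $k=1$, gives $P_0\le(1+1/r)L_r$. {\it These bounds hold for an
arbitrary cluster decay law, converge to $P_0$, and have the best possible
constants.} We know of no earlier version of the upper bounds for $r\ge2$,
even without clusters.

The results are theorems about the models defined by hypotheses (A)--(C)
below. We report no simulation, and we have not tested how closely event
generators or data obey the hypotheses.

Sect.~\ref{sec:tools} sets up the models and shows why $\{P_n\}$ alone is
not enough. Sect.~\ref{sec:bounds} proves the bounds and extends them to
strings and to several sources. Sect.~\ref{sec:edge} treats a signal that
is not confined to the zero bin. Sect.~\ref{sec:conclusion} collects the
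conclusions.

\section{Theoretical Tools}
\label{sec:tools}

\subsection{Generating Function}

We combine the cluster decays and the Poisson density of
Ref.~\cite{pumplin} in one hypothesis.
\begin{itemize}
\item[(A)] Each background event has an {\it activity} $z$, with density
$\rho(z)$. Given $z$, clusters form a Poisson process whose intensity is
$z$ times a fixed shape. They decay and are detected independently,
according to a fixed but arbitrary law.
\end{itemize}
We normalize $z$ to be the mean number of clusters that leave a detected
particle in the interval. If $h(x)$ generates the number of particles left
by such a cluster, then $h(0)=0$ and
\begin{equation}
g(x)\equiv\sum_nP_nx^n=\int_0^\infty dz\,\rho(z)\,e^{-z[1-h(x)]}\;.
\label{eq:g}
\end{equation}
Acceptance, efficiency and $p_\perp$ cuts are all contained in the decay
law. It will be convenient to write
\begin{equation}
d\mu=\rho(z)\,e^{-z}\,dz\;,\qquad m_l=\int z^l\,d\mu\;,\qquad P_0=m_0\;.
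\end{equation}
Thus $\mu$ describes the activity in those background events that have a
gap.

\subsubsection{Imitation Theorem}
\label{sec:imitation}

{\it There are signal-free models whose $P_n$ is exactly a sum of two NBD
terms for $n\ge1$, while $P_0$ exceeds the extrapolation by any prescribed
factor. The same $\{P_n\}$ also arises from a cluster-free background plus
a true signal.}

To prove this, take $\rho(z)=z\,e^{-z/\lambda}/\lambda^2$ and
$h(x)=(1-\theta)x/(1-\theta x)$ with $0<\theta<1$. Put
$\omega=\theta/(\theta+\lambda)$, $\nu=(\theta+\lambda)/(1-\theta)$ and
$\gamma(x)=[1+\nu(1-x)]^{-1}$. Then Eq.~(\ref{eq:g}) gives
\begin{equation}
g(x)=\left[\frac{1-\theta x}{1+\lambda-(\theta+\lambda)x}\right]^2
=\omega^2+2\omega(1-\omega)\,\gamma(x)+(1-\omega)^2\,\gamma(x)^2\;.
\label{eq:imit}
\end{equation}
(This rearrangement is familiar in risk theory \cite{panjer}.) The last two
terms are NBDs, and the first contributes only to $n=0$. Since
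$P_0=(1+\lambda)^{-2}$, the anomaly is
\begin{equation}
\frac{P_0}{P_0-\omega^2}
=\left[1-\left(\frac{\theta(1+\lambda)}{\theta+\lambda}\right)^{2}\right]^{-1},
\end{equation}
which runs from $1$ to $\infty$ as $\theta$ runs from $0$ to $1$. But
Eq.~(\ref{eq:imit}) also describes a signal fraction $\omega^2$ on a
background with $h(x)=x$ and
$\rho\propto[2\omega\nu+(1-\omega)z]\,e^{-z/\nu}$. This completes the
proof.

Both densities in this example are log-concave. Smoothness of that kind is
therefore not enough for any method that uses only $\{P_n\}$.

\subsection{Density Function}
\label{sec:density}

Ref.~\cite{pumplin} characterizes a normal background by a density with one
smooth peak and a power law at small $z$. We use a quantitative form of
this idea.
\begin{itemize}
\item[(B)] For a given $k\ge1$, the function $z^{1-k}\rho(z)$ is
log-concave on $z>0$. We then say that $\rho$ is {\it of class $k$}.
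\end{itemize}
The support may be any interval. Class $1$ consists of all log-concave
densities and contains the other classes. The class is unchanged by
rescaling $z$ or multiplying by an exponential, so
\begin{equation}
d\mu=z^{k-1}e^{-V(z)}\,dz\;,\qquad V\ \text{convex},
\label{eq:mu}
\end{equation}
where $V=+\infty$ is allowed.

The gamma density $z^{\kappa-1}e^{-z/\lambda}$, which yields the NBD of
index $\kappa$, is of class $k$ for all $k\le\kappa$. Another example is
the multiple-interaction model \cite{svz} with a Gaussian overlap
$z\propto e^{-b^2/R^2}$ in impact parameter. A hard trigger weights events
by $z\,d^2b\propto dz$, so $\rho$ is flat up to a maximum and is of class
$1$. A weighted sum of two gamma densities may or may not satisfy (B).

\subsubsection{Convolution Theorem}
\label{sec:convolution}

{\it A sum of independent activities of class $k$ is of class $k$.} For if
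$\rho_s(z)=z^{k-1}f_s(z)$ with $s=1,2$, the density of the sum obeys
\begin{equation}
z^{1-k}\rho(z)=\int_0^z du\left[\frac{u(z-u)}{z}\right]^{k-1}
f_1(u)\,f_2(z-u)\;.
\end{equation}
The bracket equals $u-u^2/z$, which is jointly concave in $(u,z)$. The
integrand is therefore jointly log-concave, and by Pr\'ekopa's theorem
\cite{prekopa} the integral is log-concave in $z$. Hence a hard scattering
and a soft background event can be treated as one source if they have the
same cluster shape and decay law.

\subsection{Forward-Backward Table}
\label{sec:table}

The last hypothesis separates short-range from long-range correlations.
\begin{itemize}
\item[(C)] No cluster puts particles in both outer strips while leaving the
central strip empty.
\end{itemize}
It is enough that the central strip be wider than the range of a cluster.

Let $z\alpha_l$ be the mean number of clusters that leave $l$ particles in
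the backward strip and none elsewhere in the interval. Define $\beta_l$
likewise for the forward strip. We assume that a lone particle is possible
at each end, so $\alpha_1\beta_1\ne0$. The numbers of clusters of different
types are independent Poisson variables. With
$a(x)=\sum_{l\ge1}\alpha_lx^l$ and $b(y)=\sum_{l\ge1}\beta_ly^l$,
hypotheses (A) and (C) therefore give
\begin{equation}
G(x,y)\equiv\sum_{i,j}P_{ij}\,x^iy^j=\int d\mu(z)\;e^{z[a(x)+b(y)]}\;.
\label{eq:G}
\end{equation}

\subsubsection{Cancellation Theorem}
\label{sec:cancel}

{\it Let Eq.~(\ref{eq:G}) hold for a positive measure $\mu$ with finite
moments and at least $r$ points of support in $z>0$. Then $M$ is
invertible, $L_r$ does not depend on $a$ or $b$, and
\begin{equation}
P_0-L_r=\Lambda_r\equiv\min_T\int T(z)^2\,d\mu\;,
\label{eq:Lambda}
\end{equation}
where $T$ ranges over polynomials of degree at most $r$ with $T(0)=1$.}

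For the proof, write $e^{za(x)}=\sum_iu_i(z)x^i$ and
$e^{zb(y)}=\sum_jv_j(z)y^j$, so that $P_{ij}=\int u_iv_j\,d\mu$. We have
$u_0=v_0=1$. For $i\ge1$, $u_i$ is a polynomial with no constant term and
leading term $(\alpha_1z)^i/i!$, and similarly for $v_j$. Thus
$u_i=\sum_{l=1}^rA_{il}z^l$ and $v_j=\sum_{l=1}^rB_{jl}z^l$, with $A$ and
$B$ triangular and invertible. Put $m=(m_1,\dots,m_r)^T$, and let $\Gamma$
be the positive definite matrix $(m_{l+l'})_{1\le l,l'\le r}$. Then
$M=A\Gamma B^T$, $P_{i0}=(Am)_i$ and $P_{0j}=(Bm)_j$. Both $A$ and $B$
cancel in Eq.~(\ref{eq:L}):
\begin{equation}
L_r=m^T\,\Gamma^{-1}\,m\;.
\label{eq:hankel}
\end{equation}
For $T=1-\sum_lt_lz^l$ the integral in Eq.~(\ref{eq:Lambda}) is
$m_0-2t^Tm+t^T\Gamma t$. Its minimum is $m_0-m^T\Gamma^{-1}m$, as claimed.

Eq.~(\ref{eq:hankel}) is the lower bound of Mao and Lindsay \cite{mao},
applied here to clusters that are never identified in the data. The
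quantity $\Lambda_r$ is known as the Christoffel function of $\mu$ at the
origin. The first two cases are
\begin{equation}
L_1=\frac{P_{10}P_{01}}{P_{11}}\;,\qquad
L_2=\frac{P_{01}(P_{10}P_{22}-P_{20}P_{12})
+P_{02}(P_{20}P_{11}-P_{10}P_{21})}{P_{11}P_{22}-P_{12}P_{21}}\;.
\end{equation}
The first is the usual ``ABCD'' estimate, which is exact when the two ends
are uncorrelated.

\section{Bounds on the Background}
\label{sec:bounds}

\subsection{Cluster Models}

The lower bound $L_r\le P_0$ is immediate from Eq.~(\ref{eq:Lambda}). The
upper bounds rest on the following inequality.

\subsubsection{Contraction Theorem}
\label{sec:contraction}

{\it For every finite nonzero measure of the form (\ref{eq:mu}) and every
$r\ge1$,
\begin{equation}
(r+k)\,\Lambda_r\;\le\;r\,\Lambda_{r-1}\;,\qquad\Lambda_0=P_0\;.
\label{eq:contract}
\end{equation}
Equality holds if and only if $\mu$ is a gamma density of index $k$.}

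The proof has three steps.\footnote{The integration by parts is modeled on
the ladder operators of Chen and Ismail \cite{chenismail}. The use of
interlacing recalls Markov's theorem on the motion of zeros \cite{szego}.}

{\it Step 1: the minimizing polynomial.} Let $q_r$ be the minimizer in
Eq.~(\ref{eq:Lambda}), and abbreviate $q=q_r$. Varying $q$ by $zR(z)$ gives
\begin{equation}
\int z\,q\,R\,d\mu=0\qquad(\deg R<r)\;.
\label{eq:orth}
\end{equation}
Since $R-R(0)\,q$ is divisible by $z$, it follows that
\begin{equation}
\int q\,R\,d\mu=R(0)\,\Lambda_r\qquad(\deg R\le r)\;.
\label{eq:repro}
\end{equation}
By Eq.~(\ref{eq:orth}), $q$ is the orthogonal polynomial of degree $r$ for
$z\,d\mu$. Its zeros $x_1<\dots<x_r$ are therefore simple, lie in the
interior of the support, and are separated by the zeros of $q_{r-1}$
\cite[Sect.~3.3]{szego}. Put $\ell_i(z)=q(z)/(z-x_i)$, so that
$\ell_i(0)=-1/x_i$. Lagrange interpolation gives
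\begin{equation}
q_{r-1}=-\sum_{i=1}^rw_i\,\ell_i\;,\qquad
w_i=-\frac{q_{r-1}(x_i)}{q'(x_i)}>0\;,\qquad
\sum_{i=1}^r\frac{w_i}{x_i}=1\;.
\label{eq:lagr}
\end{equation}
Here $w_i>0$ because $q'(x_i)$ has sign $(-1)^i$ while $q_{r-1}(x_i)$ has
sign $(-1)^{i-1}$. The sum rule is the first equation at $z=0$.

{\it Step 2: one inequality for each zero.} Let $c_i$ be the slope of a
supporting line to $V$ at $x_i$, and define
\begin{equation}
E_i(z)=e^{-V(z)+c_iz}\;,\qquad
F_i(z)=z^k\,e^{-c_iz}\,\frac{q(z)^2}{z-x_i}\;.
\end{equation}
By convexity, $E_i$ is nondecreasing below $x_i$ and nonincreasing above
it. The function $F_i$ is $\le0$ below $x_i$ and $\ge0$ above it. Hence
$\int F_i\,dE_i\le0$, where the Stieltjes integral includes any jumps at
the ends of the support. The product $F_iE_i=z^ke^{-V}q\,\ell_i$ vanishes
at $z=0$. It also vanishes at infinity, because a convex $V$ for which
$\mu$ is finite grows at least linearly. Integration by parts then gives
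\begin{equation}
0\le\int F_i'E_i\,dz
=\int\left[z\,q'\ell_i+z\,q\,\ell_i'-c_i\,z\,q\,\ell_i
+k\,q\,\ell_i\right]d\mu\;.
\end{equation}
The second and third terms vanish by Eq.~(\ref{eq:orth}). The fourth is
$-k\Lambda_r/x_i$ by Eq.~(\ref{eq:repro}). Thus
\begin{equation}
\int z\,q'\,\ell_i\,d\mu\;\ge\;\frac{k\,\Lambda_r}{x_i}\;.
\label{eq:each}
\end{equation}

{\it Step 3: the sum.} Multiply Eq.~(\ref{eq:each}) by $w_i$, sum over $i$,
and use Eq.~(\ref{eq:lagr}):
\begin{equation}
-\int z\,q'\,q_{r-1}\,d\mu\;\ge\;k\,\Lambda_r\;.
\label{eq:summed}
\end{equation}
The polynomial $zq'-rq$ has degree at most $r-1$ and equals $-r$ at the
origin. Eq.~(\ref{eq:repro}) at order $r-1$ therefore gives
$\int(zq'-rq)\,q_{r-1}\,d\mu=-r\Lambda_{r-1}$. At order $r$ it gives
$\int q\,q_{r-1}\,d\mu=\Lambda_r$. The left side of Eq.~(\ref{eq:summed})
is thus $r(\Lambda_{r-1}-\Lambda_r)$, which proves
Eq.~(\ref{eq:contract}).

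Equality holds exactly when $\int F_i\,dE_i=0$ for each $i$. The zeros of
$F_i$ in $z>0$ are finitely many points at which $E_i$ is continuous. So
the condition says that $E_i$ is constant on $(0,\infty)$, that is, $V$ is
linear. This completes the proof.

\subsubsection{Background Theorem}

{\it Under (A), (B) and (C), Eqs.~(\ref{eq:main}) and (\ref{eq:prior}) hold
for every $r\ge1$. All three bounds tend to $P_0$ as $r\to\infty$. For a
gamma density of index $k$, both upper bounds equal $P_0$ at every order,
whatever the decay law, so their constants cannot be reduced.}

Indeed, Eq.~(\ref{eq:contract}) can be written
$\Lambda_r\le(r/k)(\Lambda_{r-1}-\Lambda_r)$, and substituting
$\Lambda_r=P_0-L_r$ gives Eq.~(\ref{eq:main}). Iterating
Eq.~(\ref{eq:contract}) gives $\Lambda_r\le\epsilon_rP_0$, which is
Eq.~(\ref{eq:prior}). Since $\epsilon_r\le1/(r+1)$, both $L_r$ and
$L_r/(1-\epsilon_r)$ tend to $P_0$. The sequence
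$\tau_r=\Lambda_r/\epsilon_r$ is nonnegative and nonincreasing, and
\begin{equation}
U_r-P_0=\frac{r\,\epsilon_{r-1}}{k}\,(\tau_{r-1}-\tau_r)
\le\tau_{r-1}-\tau_r\to0\;.
\end{equation}
The statement about the gamma density is the equality case of
Eq.~(\ref{eq:contract}).

A signal confined to the zero bin leaves every entry of Eq.~(\ref{eq:L})
unchanged. If all probabilities are expressed as fractions of the whole
sample, the signal fraction $S_0$ therefore obeys
\begin{equation}
P_0^{\rm obs}-U_r\;\le\;S_0\;\le\;P_0^{\rm obs}-L_r\;.
\label{eq:signal}
\end{equation}

Hypothesis (B) need only hold approximately. Suppose
$\rho_0\le\rho\le K\rho_0$ for a function $\rho_0$ of class $k$. Using the
minimizer for $\rho_0$ as the trial polynomial in Eq.~(\ref{eq:Lambda})
gives $\Lambda_r\le K\epsilon_rP_0$. Hence $P_0\le L_r/(1-K\epsilon_r)$ as
soon as $K\epsilon_r<1$.

\subsection{Accuracy}

The bound $U_r$ adapts to the data, so a cautious choice of $k$ costs
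little. Suppose the true density is a gamma density of index $\kappa\ge k$.
The equality case of Eq.~(\ref{eq:contract}) gives
\begin{equation}
\frac{\Lambda_r}{P_0}=\prod_{j=1}^r\frac{j}{j+\kappa}\;,\qquad
U_r-P_0=\left(\frac{\kappa}{k}-1\right)\Lambda_r\;.
\end{equation}
The single NBD fits to the interjet distributions of Ref.~\cite{pumplin}
have indices near $4$. Taking $\kappa=4$ as an illustration, we have for
every decay law:
\begin{center}
\begin{tabular}{c|ccc}
$r$ & $L_r/P_0$ & $U_r/P_0$ with $k=1$ & $U_r/P_0$ with $k=2$\\ \hline
1 & $4/5$ & $8/5$ & $6/5$\\
2 & $14/15$ & $6/5$ & $16/15$\\
3 & $34/35$ & $38/35$ & $36/35$
\end{tabular}
\end{center}

The price of a high order is statistical. Put $\xi_0=\zeta_0=1$,
$\xi_i=-\sum_jP_{0j}(M^{-1})_{ji}$ and $\zeta_j=-\sum_i(M^{-1})_{ji}P_{i0}$.
Differentiating Eq.~(\ref{eq:L}) gives
$\partial L_r/\partial P_{ij}=-\xi_i\zeta_j$. With $N_{\rm ev}$ events and
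Poisson errors, the variance to leading order is
\begin{equation}
(\delta L_r)^2=\frac{1}{N_{\rm ev}}\sum_{(i,j)\ne(0,0)}
\xi_i^2\,\zeta_j^2\,P_{ij}\;.
\end{equation}
For example, take $\kappa=4$, $h(x)=x$ and $P_{10}=P_{01}=0.8\,P_0$. Then
$\delta L_1/P_0\simeq1.5/\sqrt{N_0}$ and
$\delta L_2/P_0\simeq5.9/\sqrt{N_0}$, where $N_0=N_{\rm ev}P_0$. The first
order needs a few hundred background gaps, and the second a few thousand.

\subsection{String Models}
\label{sec:strings}

Poisson production is not essential. Let an event contain $N\ge1$
independent strings of the same kind, with probability $\pi_N$. Assume that
a string factorizes across an empty central strip. That is, it yields the
outcome $(i,j)$ with probability $s\,\phi_i\psi_j$, where
$\phi_0=\psi_0=1$ and $s\,\phi_1\psi_1>0$. The fragmentation is otherwise
arbitrary. {\it If $\pi_N$ is a log-concave sequence supported on at least
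$r$ consecutive integers, then}
\begin{equation}
L_r\le P_0\le(1+1/r)\,L_r\;.
\label{eq:strings}
\end{equation}

To see this, note that Eq.~(\ref{eq:G}) holds with
$a=\log\sum_i\phi_ix^i$ and $b=\log\sum_j\psi_jy^j$ as formal series, and
with log-concave masses $\mu_N=\pi_Ns^N$ at $z=N$. The cancellation theorem
applies, so it remains to show $\Lambda_r\le P_0/(r+1)$. Spread the mass at
each $N$ into a gamma density of index $N$:
\begin{equation}
f(t)=e^{-t}H(t)\;,\qquad H(t)=\sum_{j\ge0}\mu_{j+1}\,\frac{t^j}{j!}\;.
\end{equation}
This density has total mass $P_0$, and it is log-concave
\cite{emp}.\footnote{Here is a direct check. The coefficient of $t^l/l!$ in
$H'^2-HH''$ is $\sum_j\binom lj(d_{j+1}-d_j)$, where
$d_j=\mu_{j+1}\mu_{l+3-j}$. The sequence $d_j$ is symmetric about
$j=l/2+1$ and nondecreasing up to that point. Pairing $j$ with $l+1-j$
turns the coefficient into
$\sum_{j\le l/2}\left[\binom lj-\binom l{j-1}\right](d_{j+1}-d_j)\ge0$.}
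By the contraction theorem with $k=1$, there is a polynomial
$q=1+\sum_{l=1}^rq^{(l)}t^l$ with $\int q^2f\,dt\le P_0/(r+1)$. Its average
over the gamma density of index $N$ is
\begin{equation}
T(N)=1+\sum_{l=1}^rq^{(l)}\,N(N+1)\cdots(N+l-1)\;,
\end{equation}
a polynomial of degree at most $r$ with $T(0)=1$. The square of an average
is at most the average of the square. So
$\sum_N\mu_NT(N)^2\le\int q^2f\,dt$, which proves Eq.~(\ref{eq:strings}).

\subsection{Unlike Sources}
\label{sec:unlike}

The hard scattering and the soft background event may differ in rapidity
profile and in hadronization. {\it The first-order bounds
$L_1\le P_0\le(1+1/k)L_1$ hold for any superposition of independent
sources, provided each source obeys them.} This covers any number of
cluster sources of class $k$, each with its own decay law. For $k=1$ it
covers string sources as well.

For the proof, let $X$, $Y$ and $C$ be the coefficients of $x$, $y$ and
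$xy$ in $\log G$. Then $P_0/L_1=1+C/XY$, so the bounds say
$0\le C\le XY/k$. For independent sources $\log G$ is additive, and
\begin{equation}
0\le\sum_sC_s\le\frac1k\sum_sX_sY_s
\le\frac1k\Big(\sum_sX_s\Big)\Big(\sum_sY_s\Big)\;.
\end{equation}

This statement does not extend to $r=2$. Take two forward-backward
symmetric sources with exponential densities, one producing only single
particles and the other only pairs. Then $u_1=v_1=z_1$ and
$u_2=v_2=z_1^2/2+z_2$, where $z_1$ and $z_2$ are rescaled activities. In gap
events they are independent and exponential, and we can give them means $s$
and $s^2$. Since
$\langle(1-z_1/2s)\,u_2\rangle=s^2-\frac32s^2+\frac12s^2=0$, the second
order adds nothing to the first, and $U_2=L_2=L_1=P_0/2$. The higher orders
thus do depend on the common decay law in (A).

\section{Edge Effects and Signal Spill}
\label{sec:edge}

Real singlet events do not all fall in the zero bin, because fragments of
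the jets can enter the interval. This was left as an open issue in
Ref.~\cite{pumplin}, and the spill is seen in data \cite{cms}. It
contaminates the entries from which $L_r$ is computed. We now show that
Eq.~(\ref{eq:prior}) survives it.

Let the signal contribute a table $S_{ij}$ of the form (\ref{eq:G}), with
the same $a$ and $b$ as the background and any positive measure $\sigma$ of
total mass $S_0$. Let $L_r^{\rm obs}$ be computed from $P_{ij}+S_{ij}$.
{\it If the background obeys (A)--(C), and $\sigma$ is supported at or
below the median of $\mu$, then for every $r$}
\begin{equation}
P_0\le\frac{L_r^{\rm obs}}{1-\epsilon_r}\;,\qquad\text{and hence}\qquad
S_0\ge P_0^{\rm obs}-\frac{L_r^{\rm obs}}{1-\epsilon_r}\;.
\label{eq:spill}
\end{equation}
In words, the signal need only be less active than a typical background
event that has a gap.

For the proof we construct a polynomial $T$ of degree $r$ with $T(0)=1$ and
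$\int T^2d\mu\le\epsilon_rP_0$, such that $|T|\le1$ up to the median. The
cancellation theorem applied to $\mu+\sigma$ then gives
$P_0+S_0-L_r^{\rm obs}\le\epsilon_rP_0+S_0$, which is
Eq.~(\ref{eq:spill}).

Let $\Phi$ be the cumulative distribution of $\mu/P_0$, and $\Phi_k$ that
of $t^{k-1}e^{-t}/\Gamma(k)$. The increasing function
$\varphi=\Phi^{-1}\circ\Phi_k$ carries the second distribution into the
first. We claim that $\varphi(t)/t$ is nonincreasing, a property known as
star ordering \cite{barlow}. For any $c>0$, the ratio of the derivatives of
$\Phi(ct)$ and $\Phi_k(t)$ is log-concave, so it exceeds $1$ on at most one
interval. The difference $\Phi(ct)-\Phi_k(t)$ therefore falls, rises and
falls, with some stages possibly absent. It vanishes at $0$ and $\infty$,
so once positive it cannot become negative. Thus $\varphi(t)<ct$ at one
point implies $\varphi(t)\le ct$ at all later points, which proves the
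claim.

Let $p(t)=\prod_{i=1}^r(1-t/t_i)$ be the minimizer for the gamma density.
By Eq.~(\ref{eq:orth}) it is the Laguerre polynomial of parameter $k$, and
$\int p^2d\Phi_k=\epsilon_r$ by the equality case of
Eq.~(\ref{eq:contract}). Define
\begin{equation}
T(z)=\prod_{i=1}^r\left(1-\frac{z}{\varphi(t_i)}\right).
\end{equation}
By the claim, $\varphi(t)/\varphi(t_i)$ lies between $1$ and $t/t_i$. Hence
$|T(\varphi(t))|\le|p(t)|$ for all $t>0$, and so
$\int T^2d\mu\le\epsilon_rP_0$.

It remains to bound $|T|$, for which we use Sonine's method \cite{szego}.
The Laguerre equation $tp''+(k+1-t)p'+rp=0$ gives
\begin{equation}
\frac{d}{dt}\left[p^2+\frac tr\,p'^2\right]=\frac{2t-2k-1}{r}\,p'^2\;.
\end{equation}
Therefore $|p|\le1$ for $t\le k+\frac12$. The median of $\Phi_k$ is less
than $k$ \cite{rubin}, so $|T|\le1$ from the lower end of the support of
$\mu$ up to its median. Below the support, every factor of $T$ lies between
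$0$ and $1$. This completes the proof.

At first order the signal need not share the decay law of the background.
The condition $S_{11}P_{10}\le S_{10}P_{11}$ gives
$(P_{10}+S_{10})/(P_{11}+S_{11})\ge P_{10}/P_{11}$. Then
$L_1^{\rm obs}\ge L_1$, and Eq.~(\ref{eq:spill}) with $r=1$ again holds.

A second edge effect is a failure of (C). Clusters that jump the central
strip do not contribute to $P_{10}$ or $P_{01}$. If they make up a fraction
$\delta$ of $P_{11}$, the first-order bounds hold with $L_1$ replaced by
$L_1/(1-\delta)$. The central strip should be wide enough to keep $\delta$
small.

\section{Conclusion}
\label{sec:conclusion}

An enhancement at zero multiplicity, like the one found in
Ref.~\cite{pumplin}, can be produced by cluster decays alone. It can have
any size, even when a double NBD fits all $n\ge1$ exactly. A better
parametrization of $\{P_n\}$ cannot remove this ambiguity.

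The joint multiplicities at the two ends of the interval do remove it,
within the models considered here. The decay law cancels from $L_r$, and
the background lies between $L_r$ and $L_r+(r/k)(L_r-L_{r-1})$. The
relative width of the range allowed by Eq.~(\ref{eq:prior}) is at most
$1/r$, and falls like $r^{-k}$ in class $k$. {\it A signal need not be
large compared with the background. Given enough events, any nonzero signal
confined to the zero bin is detected by Eq.~(\ref{eq:signal}) at some
finite order.}

The first-order bounds are the most robust, since they allow unlike sources
and need only three measured numbers. The higher orders require a common
decay law. They also test the hypotheses, which imply $L_{r'}\le U_r$ for
all $r$ and $r'$. The natural next step is to evaluate $L_1$ and $L_2$ in
event generators and in same-side dijet samples, where the background is
observed directly.

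\end{document}
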